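\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\dft}[1]{\emph{\textbf{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}
\DeclareMathOperator{\IP}{IP}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{eg}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\title{A Lower Bound Beyond $\sqrt{n}$ for Distributed Stable Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the distributed stable matching problem, $n$ agents form the nodes of a bipartite network. Each agent ranks its neighbors, and the agents must agree on a stable matching by exchanging $B$-bit messages in synchronous rounds. In 2009, Kipnis and Patt-Shamir proved that $\Omega(\sqrt{n/(B\log n)})$ rounds are needed even on networks of logarithmic diameter. It has remained open whether their bound is tight, that is, whether $\widetilde O(\sqrt n+D)$ rounds suffice on networks of diameter $D$ when $B=O(\log n)$.

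We show that the bound is not tight. Every randomized algorithm needs $\Omega(n^{0.51}/B)$ rounds, even on a network of constant diameter that is known to all agents in advance. The same bound holds for deciding whether a stable roommates instance is solvable, and a bound polynomially above $\sqrt n$ survives when $n^{0.01}$ blocking pairs are allowed. The proof embeds a two-party communication problem in a matching instance whose agents each serve many of the problem's variables.
\end{abstract}

\section{Introduction}

Gale and Shapley~\cite{GS62} proved that every two-sided market has a stable matching: a pairing of men with women in which no two agents would rather be with each other than with their assigned partners. Their algorithm needs no central authority. Men propose, women reject, and each decision uses only the preferences of the agent who makes it. It is therefore natural to ask how quickly the agents can reach a stable matching on their own, communicating only with their potential partners.

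The standard setting for this question is the CONGEST model, in which every edge carries $B$ bits per round, usually with $B=O(\log n)$. Stability is a global property, and on a path it takes $\Omega(n)$ rounds simply because information must travel from one end to the other~\cite{FKPS10}. The interesting case is a network of small diameter $D$, where distance alone is no obstacle. Here Kipnis and Patt-Shamir~\cite{KP10} proved a lower bound of $\Omega(\sqrt{n/(B\log n)})$ rounds for $D=O(\log n)$.

Bounds of this order hold for many global problems~\cite{PR00,DHK12}. For some of them, such as minimum spanning tree, they are matched by algorithms that take $\widetilde O(\sqrt n+D)$ rounds~\cite{KuP98}. Does stable matching belong to this group? To our knowledge, the bound of Kipnis and Patt-Shamir has not been improved since it appeared; see~\cite{CC26} for a recent account.

\subsection{Our Contributions}

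We answer this question in the negative.

\begin{thm}[Informal, cf.\ Theorem~\ref{thm:main}]\label{thm:informal}
Finding a stable matching takes $\Omega(n^{0.51}/B)$ rounds on bipartite networks with $n$ nodes and constant diameter. This holds for randomized algorithms with shared randomness, even if every agent knows the entire network and only the preferences are private.
\end{thm}

The bound extends to approximate stability and to the non-bipartite (roommates) version of the problem, in which a stable matching may fail to exist.

\begin{cor}\label{cor:main}
The following hold for randomized algorithms on networks of constant diameter.
\begin{enumerate}
\item Finding a matching with at most $n^{0.01}$ blocking pairs takes $\Omega(n^{0.504}/B)$ rounds.
\item Deciding whether a stable roommates instance has a stable matching takes $\Omega(n^{0.51}/B)$ rounds.
\end{enumerate}
\end{cor}

Two obstacles stand in the way of such a bound. First, the usual route to CONGEST bounds above $\sqrt n$ is to force much communication across a cut with few edges (e.g.,~\cite{CKP17}). This fails for stable matching. The Gale--Shapley algorithm sends at most one proposal and one rejection along each edge, so a cut of $k$ edges costs only $O(k\log n)$ bits.

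Second, one can separate two players by a long corridor that is $k$ agents wide, as in~\cite{PR00,DHK12}. To pass $\sqrt n$ in this way, the players must need polynomially more than $k$ bits. But the partners of the $k$ agents in one cross-section form a certificate of $O(k\log n)$ bits, and each player can check that it extends to a stable matching on their side. This rules out the usual embeddings of set disjointness, which has no short certificates.

We therefore construct a function whose certificates are harder to find than to check. Its variables are arranged in $440$ columns, every valid input has a certificate that reads at most one variable per column, and yet a randomized algorithm must pay for $580$ variables, in a sense that multiplies under composition. We compose the function with itself $d$ times and convert it to a communication problem with a lifting theorem. We then embed this problem in a matching instance in which the variables of a column take turns using the same agents. The corridor has width about $440^d$, while the players need about $580^d$ bits. This gives the exponent $\log 580/\log(440\cdot 580)>0.511$, of which we give up a little to make the diameter constant.

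\begin{rem}
We settle whether $\widetilde O(\sqrt n+D)$ rounds suffice, but we do not determine the round complexity of stable matching. We have no reason to think that $0.51$ is the true exponent. Our networks also have polynomial degree, so the question remains open for networks of bounded degree.
\end{rem}

\subsection{Related Work}

The closest work is that of Kipnis and Patt-Shamir~\cite{KP10}. For $B=O(\log n)$ our bound is polynomially larger than theirs, and it holds at smaller diameter. Their bound tolerates more blocking pairs, namely $O(\sqrt n)$. If a constant fraction of the edges may block, then very fast algorithms exist~\cite{FKPS10,OR15,CC26}.

Segal~\cite{Seg07} and Gonczarowski et al.~\cite{GNOR19} proved quadratic communication lower bounds for stable marriage, the latter by embedding set disjointness in the preferences. Rosenbaum~\cite{Ros25} gave such an embedding for roommates solvability, in which the answer determines whether a cyclic triangle of preferences obstructs stability. We use the same obstruction for part~2 of Corollary~\ref{cor:main}. Gonczarowski and Thomas~\cite{GT22} study short descriptions and certificates for the outcomes of matching mechanisms.

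Several of our tools are known. The correspondence between stable matchings and states of networks of comparator-like gates is due to Mayr and Subramanian~\cite{MS92,Sub94}. Our inner product gadget is a garden-hose protocol in the sense of Buhrman et al.~\cite{BFSS13}. Our measure of query hardness is a variant of the sabotage complexity of Ben-David and Kothari~\cite{BK18}. Abbott, Mhalla and Pocreau~\cite{AMP25} use recursive composition to amplify a gap between self-consistent and sequential querying, in the setting of indefinite causal order. The lifting theorem is that of Chattopadhyay et al.~\cite{CFKMP21}, and the final simulation is the moving-cut argument of~\cite{PR00,DHK12}. The new ingredients are the hard function and the scheme by which its variables share agents.

\section{Background and Definitions}

\subsection{The Distributed Stable Matching Problem}

An instance consists of a simple bipartite graph, whose nodes are \dft{agents} called men and women, and a strict ranking by each agent of its neighbors. Every neighbor is preferred to being unmatched. An edge outside a matching $M$ is a \dft{blocking pair} if each endpoint prefers the other to its situation in $M$. A matching without blocking pairs is \dft{stable}. A \dft{roommates} instance is defined in the same way on an arbitrary graph, and it is \dft{solvable} if it has a stable matching.

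We need one structural fact.

\begin{lem}[\cite{GSo85}]\label{lem:same}
All stable matchings of a bipartite instance match the same set of agents.
\end{lem}

In the \dft{CONGEST model}, the graph is also the communication network. In each round, every agent may send $B$ bits to each neighbor. Local computation is free. We let all agents know the graph and share a random string, but each agent initially knows only its own ranking. After at most $T$ rounds, every agent outputs its partner or declares itself unmatched. For a decision problem, every agent outputs the answer. On every input, the output must be correct with probability at least $2/3$.

\subsubsection{An Instance That Carries a Bit}

Our corridor is assembled from copies of the following path.

\begin{eg}\label{eg:lane}
A \dft{lane} is a path $m_0,w_1,m_1,\dots,w_\ell,m_\ell,w_{\ell+1}$. For $1\le s\le \ell$, man $m_s$ prefers $w_s$ to $w_{s+1}$, and woman $w_s$ prefers $m_{s-1}$ to $m_s$. If $m_0$ has a better partner elsewhere, the pairs $\{m_s,w_s\}$ leave no blocking pair on the lane. If he does not, he takes $w_1$, every man moves one step along, and $m_\ell$ reaches $w_{\ell+1}$.
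\end{eg}

Thus a lane carries one bit over a distance of about $2\ell$. With $k$ disjoint lanes, one can hope to force about $\min\{\ell,k\}$ rounds using about $k\ell$ agents, which is at most $\sqrt n$. Our lanes will overlap: each interior agent lies on many lanes, and a stable matching selects the one on which that agent is used.

\subsection{Communication Complexity and Lifting}

For a partial Boolean function $f$ on $\{0,1\}^N$, let $R^{\mathrm{dt}}_\varepsilon(f)$ be its randomized query complexity with error $\varepsilon$. Let $R^{\mathrm{cc}}_\varepsilon$ denote public-coin two-party communication complexity; see~\cite{KN97}. The \dft{inner product} of $u,v\in\{0,1\}^p$ is $\IP_p(u,v)=\sum_r u_rv_r \bmod 2$. In the problem $f\circ\IP_p$, Alice holds $u^1,\dots,u^N$ and Bob holds $v^1,\dots,v^N$. They must compute $f(x)$, where $x_e=\IP_p(u^e,v^e)$ and $x$ is promised to lie in the domain of $f$.

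\begin{thm}[\cite{CFKMP21}]\label{thm:lifting}
There is a constant $c_0$ such that for every partial function $f$ on $\{0,1\}^N$ and every $p\ge c_0\log N$,
\[
R^{\mathrm{cc}}_{1/3}(f\circ\IP_p)=\Omega\bigl((R^{\mathrm{dt}}_{\varepsilon}(f)-O(1))\cdot p\bigr),
\qquad\text{where }\varepsilon=1/3+2^{-p/16}.
\]
\end{thm}

This is the main theorem of~\cite{CFKMP21}, which is stated for search problems, applied to a gadget of discrepancy at most $2^{-p/2}$.

\section{The Lower Bound}

We first define the hard function $f_d$ and bound its query complexity. We then express $f_d$ by a network of gates, turn that network into a matching instance, and finally reduce the diameter. Throughout, $[k]=\{1,\dots,k\}$.

\subsection{The Hard Function}

A \dft{cell} is a pair $(j,t)\in\Z_{22}\times[400]$. The $400$ cells with first coordinate $j$ form \dft{track} $j$. For $J\in\Z_{22}$ and $o\in[19]$, define the \dft{wall}
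\[
W(J,o)=\bigl\{(J+r,\;19(r-1)+o) : r\in[21]\bigr\}.
\]
It has one cell on every track except track $J$. There are $418$ walls. They are pairwise disjoint, because the second coordinate of a cell determines $r$ and $o$, and the first then determines $J$.

A \dft{$1$-pattern} is an assignment of bits to the cells whose zeros form a wall $W(J,o)$. A \dft{$0$-pattern} is obtained from such a $1$-pattern by setting one further cell, on track $J$, to zero.

Let $f_0$ be the identity function on one bit. For $d\ge1$, an input to $f_d$ consists of one \dft{block} for each cell, and each block is an input in the domain of $f_{d-1}$. We set $f_d=b$ if the values of the blocks form a $b$-pattern, and leave $f_d$ undefined otherwise. Thus $f_d$ has $N=8800^d$ variables.

Write $x-e$ for the input $x$ with position $e$ set to zero. Consider a distribution on pairs $(x,e)$ with $f_d(x)=1$ and $f_d(x-e)=0$. We call it \dft{$R$-hard} if every decision tree, run on $x$, satisfies
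\begin{equation}\label{eq:hard}
\E[\text{number of distinct queried positions that hold a }1]\;\ge\; R\cdot\Pr[e\text{ is queried}].
\end{equation}
By averaging, \eqref{eq:hard} then also holds for randomized trees.

The reason $f_1$ is hard is that an algorithm must read about half a track to locate the wall before it knows which track to check.

\begin{lem}\label{lem:base}
There is a $580$-hard distribution for $f_1$.
\end{lem}

\begin{proof}
Choose a uniformly random wall $W(J,o)$, let $x$ be its $1$-pattern, and choose $e$ uniformly from track $J$. Fix a deterministic tree that never repeats a query. If it makes $P$ queries on track $J$, then $\Pr[e\text{ is queried}]=\E[P]/400$. Give each query a score: $1$ if the answer is $1$, and $0$ otherwise, minus $1.45$ if the query is on track $J$. As $580/400=1.45$, it suffices to show that the expected total score is nonnegative.

Let $g_1,\dots,g_L$ be the queries that the tree makes when every answer is $1$. Let $k_t$ be the number of walls that meet $\{g_1,\dots,g_t\}$, with $k_0=0$. Since walls are disjoint, $k_t-k_{t-1}\in\{0,1\}$. Let $t^*\le L$ be the largest index with $k_{t^*}\le390$, and put $k=k_{t^*}$. Call a query \emph{early} if it is among the first $t^*$ queries and all previous answers were $1$. Call all other queries \emph{late}.

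For $t\le t^*$, the query $g_t$ is made as an early query and answered by $1$ with probability $1-k_t/418$. It lies on track $J$ with probability $1/22$. Its expected contribution as an early query is therefore at least
\[
1-\frac{k_t}{418}-\frac{1.45}{22}=\frac{390.45-k_t}{418}\ge\frac{390-k_t}{418}\ge0 .
\]
The sequence $k_t$ takes each of the values $1,\dots,k$. So the expected total score of the early queries is at least
\[
\sum_{i=1}^{k}\frac{390-i}{418}=\frac{k(779-k)}{836}\ge\frac{389k}{836}.
\]

A late query has negative score only if it is on track $J$, where its score is $-0.45$. Hence the late queries score at least $-180$ in total. If $t^*=L$, late queries occur only if the wall meets $\{g_1,\dots,g_L\}$. Their expected score is then at least $-180k/418=-360k/836$, which the early queries cover. If $t^*<L$, then $k=390$, and the early queries contribute at least $389\cdot390/836>180$.
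\end{proof}

\begin{lem}\label{lem:query}
For all $d\ge1$ there is a $580^d$-hard distribution for $f_d$. Consequently, $R^{\mathrm{dt}}_{2/5}(f_d)\ge580^d/5$.
\end{lem}

\begin{proof}
We use induction on $d$, starting from Lemma~\ref{lem:base}. Draw $(\pi,g)$ from the distribution for $f_1$. Independently, for every cell $\gamma$, draw $(x^\gamma,e^\gamma)$ from the distribution for $f_{d-1}$. Let block $\gamma$ of $x$ be $x^\gamma$ if $\pi_\gamma=1$, and $x^\gamma-e^\gamma$ otherwise. Let $e$ be position $e^g$ of block $g$. The block values of $x$ and $x-e$ are $\pi$ and $\pi-g$, so $f_d(x)=1$ and $f_d(x-e)=0$.

Fix a tree, and let $H_\gamma$ be the event that it queries position $e^\gamma$ of block $\gamma$. Condition on any $(\pi,g)$ with $\pi_\gamma=1$ and on the pairs drawn for all cells other than $\gamma$. The tree becomes a tree on $x^\gamma$, to which the induction hypothesis applies. Summing over $\gamma$, the left side of~\eqref{eq:hard} is at least
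\[
580^{d-1}\sum_\gamma\Pr[\pi_\gamma=1\text{ and }H_\gamma].
\]
Now condition instead on all the pairs $(x^\gamma,e^\gamma)$. The tree becomes a tree on $\pi$ that queries $\pi_\gamma$ exactly when $H_\gamma$ occurs. By Lemma~\ref{lem:base}, the sum above is at least $580\Pr[H_g]$. This proves hardness.

Finally, a randomized tree behaves identically on $x$ and $x-e$ unless it queries $e$. If its error is at most $2/5$, it must query $e$ with probability at least $1/5$. Now apply~\eqref{eq:hard}.
\end{proof}

\subsection{A Network of Gates}

A \dft{gate} has two inputs and two outputs, and each input has a \dft{favorite} output. The gate is a \dft{switch} if the two favorites differ. It is a \dft{comparator} if they agree, in which case we call the common favorite the \emph{high} output and the other one the \emph{low} output.

A \dft{box} is a set of gates joined by wires, with exactly one wire at each input and each output. Cycles are allowed. A box has two entry wires $a,z$, which come from no gate, and two exit wires $\yes,\no$, which lead to no gate. A \dft{state} assigns a bit to each wire so that at every gate:
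\begin{itemize}
\item the outputs carry as many ones as the inputs do, and
\item if exactly one input carries a one, then so does its favorite output.
\end{itemize}
Every box has a \dft{full} state (all ones) and an \dft{empty} state (all zeros). A state is \dft{$b$-active} if $(a,z,\yes,\no)=(1,0,b,1-b)$.

We define a box $K_d$ for each input $x$ to $f_d$. The box $K_0$ is a single switch, called a \dft{leaf}. If $x=1$, it sends $a$ to $\yes$ and $z$ to $\no$. If $x=0$, it sends $a$ to $\no$ and $z$ to $\yes$.

For $d\ge1$, place a copy of $K_{d-1}$ in each cell, set according to the corresponding block of $x$. Along each track, identify wires as follows:
\[
\yes(j,t)=a(j,t+1),\qquad \no(j,t+1)=z(j,t)\qquad(1\le t<400).
\]
This leaves four free wires on track $j$, namely $a_j=a(j,1)$, $\no_j=\no(j,1)$, $z_j=z(j,400)$ and $\yes_j=\yes(j,400)$. Add wires $A_0,\dots,A_{22}$ and $Z_0,\dots,Z_{22}$, and for $j=0,\dots,21$ add two comparators:
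\begin{center}
\begin{tabular}{c|c|c}
inputs & high output & low output\\ \hline
$A_j,\ \no_j$ & $a_j$ & $A_{j+1}$\\
$Z_j,\ \yes_j$ & $Z_{j+1}$ & $z_j$
\end{tabular}
\end{center}
The entries of $K_d$ are $a=A_0$ and $z=Z_0$. Its exits are $\no=A_{22}$ and $\yes=Z_{22}$.

We now partition the cells in a second way. For $(j,t)\in\Z_{22}\times[20]$, the cells
\[
(j+i,\;t+20i),\qquad i=0,\dots,19,
\]
form a \dft{column}, and $i$ is the \dft{level} of a cell in its column. There are $440$ columns, which we index arbitrarily by $\Z_{440}$.

Every state of $K_0$ is called \dft{aligned}. A state of $K_d$ is aligned if its restriction to each cell is aligned, and each column has a level $\sigma$ such that the cells below level $\sigma$ are full and the cells above it are empty. Full and empty states are aligned.

\begin{lem}\label{lem:aligned}
If $f_d(x)=b$, then $K_d$ has an aligned $b$-active state.
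\end{lem}

\begin{proof}
This is clear for $d=0$. For $d\ge1$, let $W(J,o)$ be a wall from which the pattern of block values arises. To \emph{cut} a track at a position $\tau$ whose block has value $0$, make the earlier cells full and the later cells empty, and give cell $\tau$ an aligned $0$-active state by induction. These states agree on the identified wires, and they give $(a_j,z_j,\yes_j,\no_j)=(1,0,0,1)$. For $r\in[21]$, cut track $J+r$ at its wall position $\tau_r=19(r-1)+o$.

If $b=0$, cut track $J$ at its zero. Set every $A_j$ to $1$ and every $Z_j$ to $0$. Each comparator then carries only ones or only zeros, so this is a $0$-active state.

If $b=1$, give every cell of track $J$ an aligned $1$-active state. Then $(a_J,z_J,\yes_J,\no_J)=(1,0,1,0)$. Regard $J$ as an element of $\{0,\dots,21\}$. Set $A_j=1$ for $j\le J$ and $A_j=0$ for $j>J$, and set $Z_j=1-A_j$. For $j<J$, each comparator carries only ones or only zeros. For $j\ge J$, each comparator has a single one among its inputs and has it on its high output. So this is a $1$-active state.

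It remains to check the columns. Consider consecutive cells $\gamma=(j,t)$ and $\gamma'=(j+1,t+20)$ of a column, so that $1\le t\le380$. We claim that $\gamma$ is full or $\gamma'$ is empty.
\begin{enumerate}
\item If $j=J$, then $t+20>o=\tau_1$, so $\gamma'$ is empty.
\item If $j=J+21$, then $t<380+o=\tau_{21}$, so $\gamma$ is full.
\item If $j=J+r$ with $1\le r\le20$ and $\gamma$ is not full, then $t\ge\tau_r$. Hence $t+20>\tau_r+19=\tau_{r+1}$, so $\gamma'$ is empty.
\end{enumerate}
In each column, take $\sigma$ to be the lowest level whose cell is not full, or $\sigma=19$ if there is none. By the claim, all higher cells are empty.
\end{proof}

Each leaf of $K_d$ has an address $(c,i)$, with $c\in\Z_{440}^d$ and $i\in\{0,\dots,19\}^d$. The address lists the columns and levels of the nested cells that contain the leaf, outermost first. Given an aligned state, fix a level $\sigma$ for every column of every nested box. The level fixed for the column met by leaf $(c,i)$ at depth $s$ depends only on $c_1,i_1,\dots,c_{s-1},i_{s-1},c_s$; denote it by $\sigma_s$.

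Call the leaf \dft{current} if $i_s=\sigma_s$ for all $s$. Otherwise, take the first $s$ with $i_s\ne\sigma_s$. Call the leaf \dft{past} if $i_s<\sigma_s$, and \dft{future} if $i_s>\sigma_s$. By alignment, past leaves are full and future leaves are empty.

\subsection{The Embedding}

Fix $d\ge1$. Put $\ell=580^d$ and $p=\max\{64,\lceil c_0\log N\rceil\}=\Theta(d)$. Since $2^{-p/16}\le 1/16$, Theorem~\ref{thm:lifting} and Lemma~\ref{lem:query} give, for large $d$,
\begin{equation}\label{eq:cc}
R^{\mathrm{cc}}_{1/3}(f_d\circ\IP_p)=\Omega(580^d).
\end{equation}
We now map each input $(u,v)$ of this problem to a stable matching instance $I(u,v)$.

\paragraph{Splitting the leaves.}
Every gate will belong to Alice or to Bob, except for special switches called \dft{relays}. A relay has one input and one output on each player's side, and it sends each input to the opposite side. All comparators belong to Alice.

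Replace the leaf for variable $e$ by $p$ consecutive stages acting on two rails, numbered $0$ and $1$. Rail $0$ starts at $a$ and ends at $\no$, and rail $1$ starts at $z$ and ends at $\yes$. Stage $r$ has the following gates.
\begin{itemize}
\item For each rail, there is a relay and a switch belonging to Alice. The inputs of the switch are the rail and the relay's output on Alice's side. Its outputs are the continuation of the rail and the relay's input on Alice's side. If $u^e_r=0$, it sends rail to rail and relay to relay. If $u^e_r=1$, it sends rail to relay and relay to rail.
\item There is one switch belonging to Bob. It takes the outputs of the two relays on his side and feeds their inputs on his side. It sends each relay back to itself if $v^e_r=0$, and to the other relay if $v^e_r=1$.
\end{itemize}
Stage $r$ exchanges the rails exactly when $u^e_rv^e_r=1$. So the stages together route $a$ and $z$ just as the leaf does for $x_e=\IP_p(u^e,v^e)$.

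Every state of the leaf extends to the new wires. If both entries carry ones, we put ones everywhere. Otherwise we put ones only along the route from the entry that carries a one, if there is such an entry. We index the $2p$ relays of each leaf by $\Z_{2p}$. A relay is past, current or future according to its leaf. All wires at a past relay carry ones, and all wires at a future relay carry zeros.

\paragraph{Private agents.}
Each wire is a man. Each output of a gate is a woman, the \dft{source} of the wire that leaves it. The entry $z$ of $K_d$ gets an additional source, who has no other neighbor. The entry $a$ of $K_d$ has no source. Every man ranks his source first, if he has one.

At a gate other than a relay, each of the two input men next ranks his favorite output and then the other output. Each of the two output women ranks the first input man, then the second input man, and then her outgoing wire. Here the order of the two inputs is fixed arbitrarily. The two exit men of $K_d$ are adjacent only to their sources. We write $y$ for the exit man $\yes$.

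A relay is realized by two lanes as in Example~\ref{eg:lane}, one in each direction. In each lane, $m_0$ is the input man on one side and $w_{\ell+1}$ is the output woman on the other side. Write $m_0'$ and $w'_{\ell+1}$ for the ends of the opposite lane. We add the two \dft{bypass} edges $\{m_0,w'_{\ell+1}\}$ and $\{m_0',w_{\ell+1}\}$. The ends of a lane rank their neighbors as follows, best first:
\[
m_0:\ \text{source},\ w_1,\ w'_{\ell+1};
\qquad\qquad
w_{\ell+1}:\ m_0',\ m_\ell,\ \text{outgoing wire}.
\]

\paragraph{Shared agents.}
The interior agents of the lanes are shared. For each of the two directions and each $s\in[\ell]$, we create one man and one woman for every \dft{label} in $\Z_{440}^d\times\Z_{2p}$. Consider relay $\rho$ of leaf $(c,i)$. In both directions and for all $s\in[\ell]$, its lanes use as $m_s$ and $w_s$ the agents with the following labels:
\begin{equation}\label{eq:labels}
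\begin{aligned}
m_s:&\quad(c_1,\ c_2,\ \dots,\ c_d,\ \rho),\\
w_s:&\quad(c_1,\ c_2+i_1,\ \dots,\ c_d+i_{d-1},\ \rho+i_d).
\end{aligned}
\end{equation}
For fixed $i$, both maps from $(c,\rho)$ to labels are bijections. So each shared agent lies on exactly one lane for each level vector $i$. Moreover, $440$ and $2p$ both exceed $19$, so the two labels together determine $(c,i,\rho)$. Hence no two lanes have an edge in common, and the graph is simple.

A shared man prefers his neighbors on lanes with lexicographically \emph{smaller} $i$. A shared woman prefers her neighbors on lanes with lexicographically \emph{larger} $i$. Within a lane, their preferences are those of Example~\ref{eg:lane}. This completes the definition of $I(u,v)$. Its graph does not depend on $(u,v)$.

\begin{lem}\label{lem:share}
Fix an aligned state of $K_d$. Each shared agent lies on exactly one current lane. If that lane has level vector $i^*$, then the agent's lanes with $i<i^*$ are past, and those with $i>i^*$ are future.
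\end{lem}

\begin{proof}
Fix the agent. By~\eqref{eq:labels}, the coordinate $c_s$ of the agent's lane with level vector $i$ is determined by $i_1,\dots,i_{s-1}$. The same is therefore true of $\sigma_s$. Define $i^*$ one coordinate at a time by $i^*_s=\sigma_s$. The lane with vector $i^*$ is current. If $i$ first differs from $i^*$ in coordinate $s$, then the two lanes have the same $\sigma_1,\dots,\sigma_s$. So the lane with vector $i$ is past if $i_s<i_s^*$, and future if $i_s>i^*_s$.
\end{proof}

We can now state the main property of the embedding.

\begin{prop}\label{prop:embedding}
Let $(u,v)$ be an input to $f_d\circ\IP_p$ with value $b$.
\begin{enumerate}
\item If $b=0$, then $y$ is matched in every stable matching of $I(u,v)$.
\item If $b=1$, then $y$ is unmatched in every stable matching of $I(u,v)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the aligned $b$-active state from Lemma~\ref{lem:aligned}, extended to the split leaves. Define $M$ as follows.
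\begin{itemize}
\item Match every wire that carries a zero to his source.
\item At a gate other than a relay, match the inputs that carry ones to the outputs that carry ones. If there are two such inputs, the first one gets his favorite.
\item On a current lane, use the pairs $\{m_s,w_s\}$ for $s\in[\ell]$ if its input carries a zero. Use the pairs $\{m_{s-1},w_s\}$ for $s\in[\ell+1]$ if its input carries a one.
\item At a past relay, use the two bypass edges.
\end{itemize}
By Lemma~\ref{lem:share}, each shared agent is matched exactly once, on its current lane. Each private woman is matched exactly once: to her outgoing wire if it carries a zero, and within her gate otherwise. Each wire is matched exactly once, except for the exit of $K_d$ that carries a one. So $M$ is a matching, and $y$ is unmatched exactly when $b=1$.

We check that no edge blocks $M$. A wire that carries a zero has his first choice, so he belongs to no blocking pair. The remaining edges outside $M$ are of the following kinds.
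\begin{enumerate}
\item \emph{A wire that carries a one, and his source.} She is matched within her gate, and she ranks her outgoing wire last.
\item \emph{An input that carries a one and an output, at a gate other than a relay.} Either he has his favorite, or he has the other output and his favorite is matched to the first input, whom she prefers.
\item \emph{An edge of a current lane.} If the lane carries a zero, the edge is $\{m_s,w_{s+1}\}$, and $m_s$ prefers his partner. If it carries a one, the edge is $\{m_s,w_s\}$, and $w_s$ prefers her partner.
\item \emph{An edge of a past lane.} Its woman is either $w_{\ell+1}$, who has her first choice, or a shared woman. By Lemma~\ref{lem:share}, a shared woman is matched on a lane with a larger level vector, which she prefers.
\item \emph{An edge of a future lane.} Its man is either $m_0$, who carries a zero, or a shared man. By Lemma~\ref{lem:share}, a shared man is matched on a lane with a smaller level vector, which he prefers.
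\item \emph{A bypass edge whose man carries a one.} As the edge is not in $M$, the relay is current. The man is matched to $w_1$, whom he prefers.
\end{enumerate}
Hence $M$ is stable. Lemma~\ref{lem:same} extends the conclusion about $y$ to all stable matchings.
\end{proof}

\subsection{The Main Theorem}

We state the lower bound for matchings with at most $\beta$ blocking pairs. Theorem~\ref{thm:informal} is the case $\beta=0$.

\begin{thm}\label{thm:main}
There is a constant $n_0$ such that the following holds for all integers $n$ and $\beta\ge0$ with $n/(\beta+1)\ge n_0$. There is a bipartite graph with $n$ nodes and diameter at most $1004$ on which every randomized CONGEST algorithm that finds a matching with at most $\beta$ blocking pairs needs
\[
\Omega\!\left(\frac1B\Bigl(\frac{n}{\beta+1}\Bigr)^{0.51}\right)
\]
rounds.
\end{thm}

\begin{proof}
\emph{The network.} Take $2\beta+1$ disjoint copies of $I(u,v)$, and arrange their agents in layers $0,\dots,2\ell+1$. Private agents on Alice's side form layer $0$, and those on Bob's side form layer $2\ell+1$. On lanes from Alice to Bob, $w_s$ is in layer $2s-1$ and $m_s$ is in layer $2s$. Lanes from Bob to Alice are arranged in the mirror image. Every edge joins equal or consecutive layers. Only rankings in layer $0$ depend on $u$, and only rankings in layer $2\ell+1$ depend on $v$.

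Add to each layer a \dft{hub}: a man who is adjacent to all women of that layer and is ranked last by them. Put $h=500$ and $q=\lceil(2\ell+2)^{1/h}\rceil$. Build a rooted tree whose leaves are the hubs, in the order of their layers. All leaves have depth $h$, and every node has at most $q$ children. Tree nodes at even depth are men, and those at odd depth are women. Give every tree node a new neighbor, its \dft{mate}, such that the two rank each other first. The other rankings of tree nodes are fixed arbitrarily. Place each tree node and its mate in the layer of the node's leftmost leaf.

For any $s$, at most $qh$ tree edges join layers $\le s$ to layers $>s$. Indeed, the parent in such an edge has leaves on both sides, and at most one node at each depth has this property.

Each copy of $I(u,v)$ has $8p\ell\cdot440^d$ shared agents and $O(p\cdot8800^d)$ private agents. The tree and the mates add $O(\ell)$ agents. Since $440\cdot580=255200$, the total is $\Theta((\beta+1)\,d\cdot255200^d)$. Choose the largest $d$ for which the total is at most $n$, so that
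\begin{equation}\label{eq:size}
n/(\beta+1)=\Theta(d\cdot255200^d).
\end{equation}
Pad the graph to exactly $n$ nodes with men in layer $0$ who are adjacent only to the mate of that layer's hub. Every agent is within distance $h+2$ of the root, so the diameter is at most $1004$.

\emph{Reading off the answer.} Let $M$ be a matching with at most $\beta$ blocking pairs. Call a copy \emph{spoiled} if it contains a blocking pair or one of its women is matched to a hub. In the second case, that hub and his mate form a blocking pair. Different spoiled copies account for different blocking pairs, so at most $\beta$ copies are spoiled. On every other copy, $M$ restricts to a stable matching of $I(u,v)$. By Proposition~\ref{prop:embedding}, a majority of the copies of $y$ are unmatched exactly when the value of $(u,v)$ is $1$. All these men are in layer $0$.

\emph{The simulation.} Suppose an algorithm takes $T\le\ell$ rounds. Alice and Bob simulate it with public randomness. They maintain the invariant that after round $t$, Alice knows the internal states of all agents in layers $\le2\ell-t$, and Bob knows those in layers $\ge t+1$. This holds for $t=0$.

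In round $t\ge1$, Alice can compute all messages sent from layers $\le2\ell-t+1$. Any other message into layers $\le2\ell-t$ skips a layer, so it travels along one of at most $qh$ tree edges. Its sender is in a layer $\ge2\ell-t+2\ge t$, so Bob can compute it and send it to her. Symmetrically, Alice sends Bob the at most $qh$ messages that he lacks. This preserves the invariant at a cost of $O(qhB)$ bits. After round $T$, Alice knows the outputs in layer $0$ and announces the answer.

This protocol computes $f_d\circ\IP_p$ with error at most $1/3$, using $O(TqhB+1)$ bits. We have $q=O(580^{d/500})$. By~\eqref{eq:cc}, either $T>\ell=580^d$ or $T=\Omega(580^d/(qB))$. In both cases,
\[
T=\Omega\bigl(580^{0.998d}/B\bigr).
\]
Finally, $0.998\ln580>6.3502$ and $0.51\ln255200<6.3495$. Together with~\eqref{eq:size}, this gives $580^{0.998d}=\Omega\bigl((n/(\beta+1))^{0.51}\bigr)$.
\end{proof}

It remains to derive the two consequences stated in the introduction.

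\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part~1 is Theorem~\ref{thm:main} with $\beta=\lfloor n^{0.01}\rfloor$, since $0.99\cdot0.51>0.504$.

For part~2, take the network above with $\beta=0$. In its stable matchings, every tree node is matched to its mate, so $y$ is matched exactly when $(u,v)$ has value $0$. The only neighbor of $y$ is his source. We attach to $y$ the cyclic triangle of Gale and Shapley~\cite{GS62}, used as an obstruction as in~\cite{Ros25}. That is, we add two agents $y',y''$ to layer $0$, with the following rankings, best first:
\[
y:\ \text{source},\ y',\ y'';\qquad y':\ y'',\ y;\qquad y'':\ y,\ y'.
\]
If the value is $0$, adding the pair $\{y',y''\}$ to a stable matching of the original network gives a stable matching of the new one.

Conversely, consider a stable matching of the new network. Suppose $y$ is not matched to his source. Then some agent of the triangle is unmatched, and it forms a blocking pair with its predecessor in the cycle $y\to y'\to y''\to y$. So $y$ is matched to his source. The matching then restricts to a stable matching of the original network in which $y$ is matched, and the value is $0$.

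Thus the new instance is solvable exactly when the value is $0$. Its diameter is at most $1005$, and the simulation in the proof of Theorem~\ref{thm:main} applies unchanged.
\end{proof}

\end{document}
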